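# Sparsest k-Partitioning with Exactly k Parts and a Sublogarithmic Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louis and Makarychev gave a bicriteria algorithm for Sparsest $k$-Partitioning that returns $(1-\varepsilon)k$ parts with ratio $O_\varepsilon(\sqrt{\log n\log k})$. We improve the ratio to $O(\varepsilon^{-1}\min\{\sqrt{\log n\log k},\ \log^{3/4}n\})$. We also remove the loss in the number of parts: with $\log\log k$ in place of $\varepsilon^{-1}$, we return a partition into exactly $k$ parts. The same rounding gives a bicriteria $O_\varepsilon(\log^{3/4}n)$-approximation for Small-Set Expansion at every set size.

## 1. Introduction

Let $G$ be an undirected graph on a set $V$ of $n$ vertices, with rational capacities $c_{uv}\ge0$ and rational vertex weights $w(v)>0$. Write $\delta(S)$ for the capacity of the edges leaving $S$. For $S\subseteq A$, write $\delta_A(S)$ for the capacity between $S$ and $A\setminus S$. The *expansion* of a nonempty set is $\phi(S)=\delta(S)/w(S)$.

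For $2\le k\le n$, let $\mathrm{OPT}_k$ be the minimum of $\max_i\phi(P_i)$ over partitions of $V$ into $k$ nonempty parts. This is the optimum of *Sparsest $k$-Partitioning*. Let $\rho_k\le \mathrm{OPT}_k$ be the same minimum over $k$ disjoint nonempty sets that need not cover $V$.

### Previous results

- For $k=2$, Arora, Rao and Vazirani [ARV] achieve ratio $O(\sqrt{\log n})$.
- Louis and Makarychev [LM] find a partition into at least $(1-\varepsilon)k$ parts of expansion $\mathrm{poly}(1/\varepsilon)\sqrt{\log n\log k}\cdot\mathrm{OPT}_k$. This is still the multiplicative guarantee listed in the November 2026 comparison in [SZZ]. It is of order $\log n$ when $k=n^{\Omega(1)}$, and forcing exactly $k$ parts costs a factor $\mathrm{poly}(k)$.
- For degree weights, higher-order Cheeger inequalities [LOT, LRTV] have culminated in Li's sharp bound $\rho_k=O(\sqrt{\lambda_k\log k})$ [Li], where $\lambda_k$ is the $k$-th normalized Laplacian eigenvalue. This gives $k$ sets of expansion $O(\sqrt{\rho_k\log k})$, which is not a multiplicative guarantee.
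- For the related objective of average expansion, a reduction to trees gives ratio $O(\log^{1.5}n\log\log n)$ [ADF].
- For Small-Set Expansion with weight bound $w(V)/m$, Bansal et al. [BFK] achieve $O_\varepsilon(\sqrt{\log n\log m})$ while exceeding the bound by a factor $1+\varepsilon$. Räcke's trees [Räc] give $O(\log n)$.

### New results

Throughout, $\log$ has base 2. For $m\ge2$ put
$$\alpha(m)=\min\{\sqrt{\log n\,\log m},\ (\log n)^{3/4}\}.$$

**Theorem 1.** There are randomized polynomial-time algorithms that find, with high probability:

- **(a)** exactly $k$ disjoint nonempty sets, each of expansion $O(\alpha(k))\,\rho_k$;
- **(b)** for any $\varepsilon\in(0,1)$, a partition of $V$ into $\lceil(1-\varepsilon)k\rceil$ nonempty parts, each of expansion $O(\alpha(k)/\varepsilon)\,\rho_k$;
- **(c)** a partition of $V$ into exactly $k$ nonempty parts, each of expansion $O(\alpha(k)\log\log 2k)\,\mathrm{OPT}_k$.

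Part (b) implies the main theorem of [LM]. It improves the ratio whenever $\log k=\omega(\sqrt{\log n})$, for example from $O(\log n)$ to $O(\log^{3/4}n)$ when $k=n^{\Omega(1)}$. For smaller $k$, the gain is the exact count in (a) and (c). To our knowledge, (c) is the first polylogarithmic approximation with exactly $k$ parts for general $k$. Its ratio is $o(\log n)$ for every $k$.

**Theorem 2.** Fix $\varepsilon\in(0,1/2]$. Given $m\ge2$ such that some vertex has weight at most $w(V)/m$, one can find in randomized polynomial time a nonempty set $S$ with $w(S)\le(1+\varepsilon)w(V)/m$ and
$$\phi(S)\le O_\varepsilon(\alpha(m))\cdot\min\{\phi(P):0<w(P)\le w(V)/m\}.$$

### Method and credit

We use the inner-product spreading constraint of [LM] and the normalization of [CMM]. The main new step shows that an SDP solution forces a reweighted Laplacian to have many small eigenvalues. The random-walk argument of Arora, Barak and Steurer [ABS], in heat-kernel form as in [OW], then gives pieces that are too large by a factor $e^{O(s)}$, at ratio $O(\log n/\sqrt s)$. Orthogonal separators [CMM] correct the sizes at ratio $O(\sqrt{s\log n})$. We take $s=\sqrt{\log n}$.

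To get exactly $k$ sets, we extract sets that are either expanders or much lighter than the current scale. This step uses minimum-cut trimming [SW] in the fixed-threshold form of [Li], who credits the underlying inequality to Lau. To complete the sets to a partition, we adapt the covering and uncrossing ideas of [ST, BFK] to unequal budgets.

**Conventions.** As usual, we treat SDP solutions, eigendecompositions and Gaussian samples as exact. Randomized subroutines check their output and repeat, so they are always correct and run in expected polynomial time. Sums over $uv$ are over unordered pairs. We use subadditivity of $\delta$ and posimodularity:
$$\delta(X\setminus Y)+\delta(Y\setminus X)\le\delta(X)+\delta(Y).\tag{1}$$

## 2. Rounding spread embeddings

Let $A\subseteq V$ be nonempty, let $\mu$ be a positive weight function, and let $\tau>0$. A *$(\mu,\tau)$-embedding* of $A$ is a family of unit vectors $(x_u)_{u\in A}$ such that:

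1. $\langle x_u,x_v\rangle\ge0$ for all $u,v$;
2. $d(u,v):=1-\langle x_u,x_v\rangle=\frac12\|x_u-x_v\|^2$ satisfies the triangle inequality;
3. $\sum_{v\in A}\mu(v)\langle x_u,x_v\rangle\le\tau$ for all $u\in A$.

Its *cost* is $B=\sum_{uv\subseteq A}c_{uv}d(u,v)$. The three conditions are preserved when we shrink $A$ or increase $\tau$, and they imply $\mu(u)\le\tau$. Fix such an embedding for this section.

### 2.1 Smoothing

The next lemma strengthens the single-scale embedding of [ARV, CGR] by keeping every point near its original position. The use of Gaussians to reduce to scalar Lipschitz functions is in the spirit of [JL].

**Lemma 3.** Let $\Lambda=8\sqrt{2\ln n}$. There are vectors $F(u)$ such that, for all $u,v\in A$,
$$\|F(u)-x_u\|\le\tfrac14,\qquad \|F(u)-F(v)\|\le\Lambda\, d(u,v).$$

*Proof.* Let $g$ be a standard Gaussian vector, and define
$$h_u(g)=\max_{z\in A}\big(\langle g,x_z\rangle-\Lambda d(u,z)\big),\qquad F(u)=\mathbb E[g\,h_u(g)].$$
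The triangle inequality gives $|h_u(g)-h_v(g)|\le\Lambda d(u,v)$. So for every unit vector $e$,
$$\langle e,F(u)-F(v)\rangle\le\Lambda d(u,v)\,\mathbb E|\langle e,g\rangle|\le\Lambda d(u,v).$$
This is the second inequality.

The function $h_u$ is a maximum of finitely many affine functions. Its gradient is almost everywhere $x_z$, where $z=z(g)$ is a maximizer. Gaussian integration by parts gives $F(u)=\mathbb E\,x_{z(g)}$. Comparing the maximizer with the candidate $u$ gives
$$\tfrac\Lambda2\|x_z-x_u\|^2\le\langle g,x_z-x_u\rangle\le M(g)\,\|x_z-x_u\|.$$
Here $M(g)$ is the maximum of $0$ and the at most $n-1$ standard normal variables $\langle g,x_v-x_u\rangle/\|x_v-x_u\|$ with $x_v\ne x_u$. Since $\mathbb EM\le\sqrt{2\ln n}$, we get $\|F(u)-x_u\|\le2\,\mathbb EM/\Lambda\le1/4$. ∎

The map $F$ is used only in the analysis.

### 2.2 Coarse pieces

**Lemma 4.** Given $\varepsilon\in(0,1)$ and $s\ge1$, one can find in polynomial time disjoint sets $Q_j\subseteq A$ with
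$$\mu(Q_j)\le\frac{16e^s\tau}{\varepsilon},\qquad \mu\Big(A\setminus\bigcup_j Q_j\Big)\le\varepsilon\mu(A),\qquad \sum_j\delta_A(Q_j)=O\Big(\frac{\log n}{\sqrt{\varepsilon s}}\Big)B.$$

*Proof.* Merge vertices that have the same vector, adding their weights and capacities. Then $d$ is positive on distinct vertices, and still $\mu(u)\le\tau$. If $B=0$, output the singletons. Otherwise rescale $c$, and rescale $\mu$ and $\tau$ together, so that $B=1$ and $\mu(A)=1$. Put
$$\nu(u)=\mu(u)+\tfrac12\sum_{v\in A}c_{uv}d(u,v),\qquad \Gamma=8\Lambda^2/\varepsilon.$$
Then $\nu(A)=2$.

We show that in every $R\subseteq A$ with $\mu(R)>\varepsilon$ we can find a nonempty set $Q$ with
$$\nu(Q)\le16e^s\tau/\varepsilon,\qquad \delta_R(Q)\le\sqrt{8\Gamma\ln n/s}\;\nu(Q).\tag{2}$$
This suffices. Start with $R=A$ and remove such sets until $\mu(R)\le\varepsilon$. Each cut edge is charged when its first endpoint is removed, and it lies on the boundary of at most two pieces. Hence $\sum_j\delta_A(Q_j)\le4\sqrt{8\Gamma\ln n/s}$.

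On $L^2(R,\nu)$ consider the self-adjoint operator and quadratic form
$$Lf(u)=\frac1{\nu(u)}\sum_{v\in R\setminus\{u\}}\frac{c_{uv}}{d(u,v)}\big(f(u)-f(v)\big),\qquad \mathcal E(f)=\sum_{uv\subseteq R}\frac{c_{uv}}{d(u,v)}\|f(u)-f(v)\|^2 .$$
Let $0=\gamma_1\le\gamma_2\le\cdots$ be the eigenvalues of $L$, with orthonormal eigenfunctions $\psi_i$. Let $q$ be the number of eigenvalues that are at most $\Gamma$.

*Step 1: $q\ge\varepsilon/(2\tau)$.* Expand the map of Lemma 3 on $R$ as $F(u)=\sum_i\psi_i(u)a_i$, with vector coefficients $a_i$. Then
$$\sum_i\gamma_i\|a_i\|^2=\mathcal E(F)\le\Lambda^2B=\Lambda^2.$$
For $H=\mathrm{span}(a_1,\dots,a_q)$ it follows that
$$\sum_{u\in R}\nu(u)\operatorname{dist}(F(u),H)^2\le\sum_{i>q}\|a_i\|^2\le\Lambda^2/\Gamma=\varepsilon/8.$$
Since $\|F(u)-x_u\|\le1/4$ and $\mu\le\nu$,
$$\sum_{u\in R}\mu(u)\operatorname{dist}(x_u,H)^2\le\mu(R)/8+\varepsilon/4\le\mu(R)/2.$$
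Thus the orthogonal projection $\Pi$ onto $H$ satisfies $\sum_{u\in R}\mu(u)\|\Pi x_u\|^2\ge\varepsilon/2$.

On the other hand, $\sum_{u\in R}\mu(u)x_ux_u^{\mathsf T}$ has the same nonzero eigenvalues as the matrix $(\langle x_u,x_v\rangle\mu(v))_{u,v\in R}$. That matrix is nonnegative with row sums at most $\tau$, so these eigenvalues are at most $\tau$. Hence $\sum_{u\in R}\mu(u)\|\Pi x_u\|^2\le q\tau$, which proves Step 1.

*Step 2: a function with small support.* Put $t=s/(2\Gamma)$. For $z\in R$ let
$$f_z=e^{-tL}\big(\mathbf 1_z/\nu(z)\big)=\sum_ie^{-t\gamma_i}\psi_i(z)\psi_i .$$
The operator $-L$ generates a Markov chain reversible with respect to $\nu$. So $f_z\ge0$ and $\sum_u\nu(u)f_z(u)=1$.

Let $Z=\sum_ie^{-2t\gamma_i}$ and $p_i=e^{-2t\gamma_i}/Z$. Then $Z\ge\max\{1,qe^{-s}\}$. The entropy of the distribution $p$ equals $2t\sum_ip_i\gamma_i+\ln Z$, and it is at most $\ln n$. Therefore
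$$\sum_z\nu(z)\|f_z\|_\nu^2=Z,\qquad \sum_z\nu(z)\mathcal E(f_z)=Z\sum_ip_i\gamma_i\le Z\,\frac{\Gamma\ln n}s .$$

Let $g_z=\max\{f_z-Z/8,0\}$. Then $\mathcal E(g_z)\le\mathcal E(f_z)$, and $g_z^2\ge f_z^2-(Z/4)f_z$ pointwise. As $\nu(R)\le2$, we get $\sum_z\nu(z)\|g_z\|_\nu^2\ge Z/2$. So some $g=g_z$ is nonzero and satisfies
$$\mathcal E(g)\le\frac{2\Gamma\ln n}s\,\|g\|_\nu^2 .$$
By Markov's inequality and Step 1, $\nu(\operatorname{supp}g)\le8/Z\le16e^s\tau/\varepsilon$.

*Step 3: a level set.* By Cauchy–Schwarz and the definition of $\nu$,
$$\sum_{uv\subseteq R}c_{uv}|g(u)^2-g(v)^2|\le\mathcal E(g)^{1/2}\Big(\sum_{uv\subseteq R}c_{uv}d(u,v)\big(g(u)+g(v)\big)^2\Big)^{1/2}\le2\,\mathcal E(g)^{1/2}\|g\|_\nu .$$
The left side equals $\int_0^\infty\delta_R(\{g^2>r\})\,dr$. The right side is at most $\sqrt{8\Gamma\ln n/s}\int_0^\infty\nu(\{g^2>r\})\,dr$. So some nonempty level set satisfies (2). We find it by trying all level sets of all the $g_z$. ∎

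### 2.3 Fine pieces

We use the orthogonal separator theorem of [CMM] (see also [BFK] and [LM, Section 2.3]), specialized to unit vectors.

> Fix $\beta\in(0,1)$. Given at most $n$ unit vectors satisfying conditions 1 and 2, and an integer $M\ge2$, one can sample in time $\mathrm{poly}(n,M)$ a random set $S$ with the following properties, for some $p\ge1/\mathrm{poly}(n,M)$ and $D=O_\beta(\sqrt{\log n\log M})$:
> - $\Pr[u\in S]=p$ for all $u$;
> - $\Pr[u,v\in S]\le p/M$ whenever $\langle x_u,x_v\rangle\le\beta$;
> - $\Pr[S\text{ contains exactly one of }u,v]\le pD\,d(u,v)$ for all $u,v$.

The following consequence is essentially in [BFK, LM].

**Lemma 5.** Fix $\varepsilon\in(0,1)$. If $\mu(A)\le m\tau$ with $m\ge2$, one can efficiently partition $A$ into sets $Q_j$ with $\mu(Q_j)\le(1+\varepsilon)\tau$ and $\sum_j\delta_A(Q_j)=O_\varepsilon(\sqrt{\log n\log m})B$.

*Proof.* We may assume $m\le n$, since $\mu(A)\le n\tau$. Take $\beta=1/(1+\varepsilon/2)$ and $M=\lceil4m/\varepsilon\rceil$. Sample $S$, and replace it by $\emptyset$ if $\mu(S)>(1+\varepsilon)\tau$.

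Fix $u$. By condition 3, the vertices $v$ with $\langle x_u,x_v\rangle>\beta$ have total measure at most $(1+\varepsilon/2)\tau$. Conditioned on $u\in S$, the other vertices of $S$ have expected measure at most $\varepsilon\tau/4$. By Markov's inequality, the modified sample contains $u$ with probability at least $p/2$.

Draw independent modified samples until $A$ is covered, and assign each vertex to the first sample containing it. A pair $u,v$ is separated with probability at most $pD\,d(u,v)/(p/2)$. So $\mathbb E\sum_j\delta_A(Q_j)\le4DB$. Repeat until the sum is at most $8DB$. ∎

**Theorem 6.** Fix $\varepsilon\in(0,1)$. If $\mu(A)\le m\tau$ with $m\ge2$, one can efficiently find disjoint sets $Q_j\subseteq A$ with
$$\mu(Q_j)\le(1+\varepsilon)\tau,\qquad\mu\Big(A\setminus\bigcup_jQ_j\Big)\le\varepsilon\mu(A),\qquad\sum_j\delta_A(Q_j)=O_\varepsilon(\alpha(m))B.$$

*Proof.* If $\log m\le\sqrt{\log n}$, use Lemma 5. Otherwise apply Lemma 4 with $s=\sqrt{\log n}$. Then apply Lemma 5 inside each piece, with $16e^s/\varepsilon$ in place of $m$. The costs of the restricted embeddings sum to at most $B$. So the total boundary is
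$$O_\varepsilon\big(\log n/\sqrt s+\sqrt{s\log n}\big)B=O_\varepsilon(\log^{3/4}n)B.\qquad∎$$

## 3. An oracle for small sets

**Proposition 7.** For each $\varepsilon\in(0,1/2]$ there are a constant $C_\varepsilon$ and a randomized polynomial-time algorithm with the following guarantee. Given positive weights $\mu$, a function $\pi:V\to\mathbb R$, and numbers $\tau>0$ and $m\ge2$, it does one of two things.

- It *certifies* that $\pi(P)\le2\delta(P)$ for every $P$ with $\mu(P)\le\tau$.
- It *returns* a set $A$ with $\pi(A)>0$, and disjoint pieces $Q_j\subseteq A$, such that
$$\mu(Q_j)\le(1+\varepsilon)\max\Big\{\tau,\frac{\mu(A)}m\Big\},\qquad \mu\Big(A\setminus\bigcup_jQ_j\Big)\le\varepsilon\mu(A),\qquad \sum_j\delta(Q_j)\le C_\varepsilon\alpha(m)\pi(A).$$

*Proof.* Maximize
$$\sum_u\pi(u)X_{uu}-2\sum_{uv}c_{uv}(X_{uu}+X_{vv}-2X_{uv})$$
over positive semidefinite matrices $X$ that satisfy, for all $u,v,z$,
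$$0\le X_{uv}\le X_{uu}\le1,\qquad X_{uz}+X_{zv}\le X_{zz}+X_{uv},\qquad\sum_v\mu(v)X_{uv}\le\tau X_{uu}.$$
If $\mu(P)\le\tau$, then $\mathbf 1_P\mathbf 1_P^{\mathsf T}$ is feasible with value $\pi(P)-2\delta(P)$. So if the optimum is not positive, we certify.

Otherwise take $X$ of positive value and put $a_u=X_{uu}$. On the vertices with $a_u>0$, normalize as in [CMM]:
$$K_{uv}=X_{uv}/\max\{a_u,a_v\},\qquad d(u,v)=1-K_{uv}.$$
The matrix $K$ is the entrywise product of $X$ with the positive semidefinite matrix $(\min\{1/a_u,1/a_v\})_{u,v}$. It is therefore the Gram matrix of unit vectors. Conditions 1 and 3 follow directly from the constraints.

For condition 2, assume $a_u\ge a_v$. If $a_z\ge a_u$, then $K_{uz}+K_{zv}\le1+X_{uv}/a_z\le1+K_{uv}$. If $a_z<a_u$, then
$$d(u,v)=\frac{a_u-X_{uv}}{a_u}\le\frac{a_u-X_{uz}}{a_u}+\frac{a_z-X_{zv}}{a_u}\le d(u,z)+d(z,v).$$

Now take $A=\{u:a_u>r\}$ with $r$ uniform in $[0,1]$, and let $B$ be the cost of the embedding restricted to $A$. A pair with $a_u\ge a_v$ contributes to $\mathbb E[\delta(A)+B]$ its capacity times
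$$(a_u-a_v)+a_v\,d(u,v)\le2(a_u-X_{uv})\le2(a_u+a_v-2X_{uv}),$$
where the term $a_v\,d(u,v)$ is absent if $a_v=0$. Also $\mathbb E\,\pi(A)=\sum_u\pi(u)a_u$. Hence one of the at most $n$ nonempty threshold sets satisfies $\delta(A)+B<\pi(A)$.

Apply Theorem 6 to this set, with $\max\{\tau,\mu(A)/m\}$ in place of $\tau$. Finally use $\sum_j\delta(Q_j)\le\delta(A)+\sum_j\delta_A(Q_j)$. ∎

**Proof of Theorem 2.** For $\sigma>0$, call the oracle with $\mu=w$, $\tau=w(V)/m$ and $\pi=2\sigma w$. A certificate says that every nonempty set of weight at most $\tau$ has expansion at least $\sigma$. Otherwise the pieces have total weight at least $w(A)/2$. So one of them has expansion at most $4C_\varepsilon\alpha(m)\sigma$, and its weight is at most $(1+\varepsilon)\tau$.

If the optimum is zero, output the lightest connected component, ignoring edges of capacity zero. A positive optimum lies between $c_{\min}/w(V)$ and $\sum_{uv}c_{uv}/w_{\min}$, where $c_{\min}$ is the least positive capacity and $w_{\min}$ is the least vertex weight. So polynomially many powers of two include a value $\sigma$ that exceeds the optimum by a factor in $(1,2]$. ∎

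## 4. Exactly k disjoint sets

If $\rho_k=0$, the graph has at least $k$ components and Theorem 1 is immediate. Otherwise we guess a power of two $\lambda$, with $\rho_k\le\lambda\le2\rho_k$ for parts (a) and (b), and $\mathrm{OPT}_k\le\lambda\le2\,\mathrm{OPT}_k$ for part (c). We try all the polynomially many guesses, each with a polynomial time limit, and keep the best valid output.

### 4.1 Firm sets and stable sets

Call $S$ *firm* if $\delta_S(X)\ge128\lambda\,w(X)$ for every $X\subseteq S$ with $w(X)\le w(S)/2$.

Apply the test from the proof of Theorem 2 to $G[S]$, with $m=2$, $\varepsilon=1/2$ and $\sigma=128\lambda$. If it returns a set $Q$, then $w(Q)\le\frac34w(S)$, so the lighter of $Q$ and $S\setminus Q$ has weight at least $w(Q)/3$. Thus, for some $\kappa=O(\lambda\sqrt{\log n})$, we can either certify that $S$ is firm or find $X\subset S$ with
$$0<w(X)\le w(S)/2,\qquad\delta_S(X)\le\kappa\,w(X).\tag{3}$$

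Fix a threshold $\theta=O(\alpha(k)\lambda)$ with
$$\theta\ge\max\{80\kappa,\ \ 64C_{1/2}\,\alpha(16k)\lambda,\ \ 8C_{1/18}\,\alpha(k^2)\lambda\}.\tag{4}$$

Let $J(T)=\delta(T)-\theta w(T)$. A minimum cut computation minimizes $J$ over the subsets of any given set. Call a nonempty set $S$ *stable* if $J(S)\le J(T)$ for all $T\subseteq S$.

Taking $T=\emptyset$ shows that a stable set has expansion at most $\theta$. Taking $T=S\setminus X$ and using (1) gives $\delta(X\setminus S)\le\delta(X)+\theta w(X\cap S)$. By induction, if $U$ is a disjoint union of stable sets, then
$$\delta(X\setminus U)\le\delta(X)+\theta\,w(X\cap U)\qquad\text{for all }X\subseteq V.\tag{5}$$

**Lemma 8.** Given a nonempty $S_0$ with $\phi(S_0)\le\theta/2$, one can efficiently find a stable $S\subseteq S_0$ that is firm or has $w(S)\le w(S_0)/512$.

*Proof.* Let $\ell(S)=\min\{10,\log(w(S_0)/w(S))\}$. Starting from $S=S_0$, we maintain a nonempty set with
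$$\phi(S)\le\theta/2+2\kappa\,\ell(S).\tag{6}$$
By (4), this implies $J(S)<0$. Repeat the following two steps.

First, replace $S$ by a minimizer $S'$ of $J$ over its subsets. This set is nonempty and stable. It satisfies (6), because $\ell(S')\ge\ell(S)$ and
$$\phi(S')=\theta+J(S')/w(S')\le\theta+J(S)/w(S)=\phi(S).$$

Second, stop if $w(S)\le w(S_0)/512$ or if $S$ is certified firm. Otherwise $\ell(S)<9$, and we have a set $X$ as in (3). Then $\ell(X)\ge\ell(S)+1$ and $\ell(S\setminus X)\ge\ell(S)$, so
$$\delta(X)+\delta(S\setminus X)\le\delta(S)+2\kappa w(X)\le\sum_{Y\in\{X,\,S\setminus X\}}\big(\theta/2+2\kappa\ell(Y)\big)w(Y).$$
One of the two sides therefore satisfies (6), and we replace $S$ by it. The set shrinks in every iteration, so there are at most $n$ iterations. ∎

### 4.2 Extracting cores

**Proposition 9.** One can efficiently find one of the following:

- **(i)** $2k$ disjoint nonempty sets of expansion at most $\theta$;
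- **(ii)** disjoint stable sets, called *cores*, with the following property. For any disjoint nonempty sets $P_1,\dots,P_k$ of expansion at most $\lambda$, there are pairwise disjoint families of cores $\mathcal T_1,\dots,\mathcal T_k$ such that $\mathcal T_j$ has total weight at least $w(P_j)/128$.

*Proof.* **The algorithm.** Let $U$ be the union of the cores found so far, initially empty. Process the scales $\tau=w_{\min},2w_{\min},4w_{\min},\dots$, up to the first one that is at least $w(V)$. At scale $\tau$, repeatedly call the oracle with
$$\mu=w,\qquad m=16k,\qquad\varepsilon=\tfrac12,\qquad\pi(X)=4\lambda w(X)-64\lambda w(X\cap U).$$
When it certifies, move to the next scale. When it returns $A$ and pieces $Q_j$, Proposition 7 and (4) give
$$w(A\cap U)<\frac{w(A)}{16},\qquad\sum_jw(Q_j)\ge\frac{w(A)}2,\qquad\sum_j\delta(Q_j)\le\frac{\theta w(A)}{16}.$$

*Case $w(A)>16k\tau$.* Each piece has weight at most $w(A)/(8k)$. The pieces of expansion above $\theta$ have total weight at most $w(A)/16$. So at least $2k$ pieces have expansion at most $\theta$, and we stop with outcome (i).

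*Case $w(A)\le16k\tau$.* Each piece has weight at most $2\tau$. By (5),
$$\sum_j\delta(Q_j\setminus U)\le\frac{\theta w(A)}8,\qquad\text{while}\qquad\sum_jw(Q_j\setminus U)\ge\frac{7w(A)}{16}.$$
So some nonempty $S_0=Q_j\setminus U$ has $\phi(S_0)\le\theta/2$. Apply Lemma 8 to it, and make the result a new core. This core is firm or has weight at most $\tau/256$.

There are at most $n$ cores and polynomially many scales, so the algorithm is efficient.

**Analysis.** Suppose all scales are completed, and let $P_1,\dots,P_k$ be as in (ii). The first scale $\tau\ge w(P_j)$ satisfies $\tau<2w(P_j)$. At the end of that scale, the certificate gives
$$4\lambda w(P_j)-64\lambda w(P_j\cap U)\le2\delta(P_j)\le2\lambda w(P_j).$$
So the cores found by then cover at least $w(P_j)/32$ of the weight of $P_j$. Those among them that are not firm each weigh at most $w(P_j)/128$.

Say that $j$ has *type 1* if firm cores cover at least $w(P_j)/64$ of $P_j$, and *type 2* otherwise. For type 2, non-firm cores of weight at most $w(P_j)/128$ cover at least $w(P_j)/64$ of $P_j$.

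For $j$ of type 1, let $\mathcal T_j$ consist of the firm cores with more than half of their weight in $P_j$. These families are disjoint. Every other firm core $S$ satisfies $128\lambda\,w(S\cap P_j)\le\delta_S(S\cap P_j)$, and the right sides sum to at most $\delta(P_j)\le\lambda w(P_j)$. So the other firm cores cover at most $w(P_j)/128$ of $P_j$. Hence $\mathcal T_j$ has weight at least $w(P_j)/128$.

Process the indices of type 2 in nondecreasing order of $w(P_j)$. Add to $\mathcal T_j$ unused non-firm cores of weight at most $w(P_j)/128$, until its total weight reaches $w(P_j)/128$. That total is then at most $w(P_j)/64$.

Enough such cores are always available. Since the $P_i$ are disjoint, the non-firm cores of weight at most $w(P_j)/128$ have total weight at least $\sum_iw(P_i)/64$, where $i$ ranges over $j$ and the earlier indices of type 2. Each earlier index $i$ used at most $w(P_i)/64$. ∎

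**Proof of Theorem 1(a) and (b).** We have $\lambda\ge\rho_k$, and the families $\mathcal T_j$ are nonempty. So either outcome of Proposition 9 gives $k$ disjoint sets of expansion at most $\theta=O(\alpha(k))\rho_k$. This proves (a).

For (b) we merge as in [LM]. Given $K$ disjoint sets of expansion at most $\theta$ and $k'\le K$, output the $k'-1$ lightest sets and the complement of their union. Let $\omega$ be the weight of the $k'$-th lightest set. The complement has boundary at most $\theta(k'-1)\omega$ and weight at least $(K-k'+1)\omega$. So every part has expansion at most
$$\theta\max\Big\{1,\ \frac{k'-1}{K-k'+1}\Big\}.\tag{7}$$
For $K=k$ and $k'=\lceil(1-\varepsilon)k\rceil$, this is at most $\theta/\varepsilon$. ∎

## 5. Exactly k parts

Now let $\lambda\ge\mathrm{OPT}_k$, and let $P_1,\dots,P_k$ be an optimal partition. In outcome (i) of Proposition 9, the bound (7) with $K=2k$ and $k'=k$ proves Theorem 1(c). So assume outcome (ii).

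Call the $k-1$ lightest cores *light* and the others *heavy*. Let $T_1$ be the union of the heavy cores, and let $T_2,\dots,T_k$ be the light cores in nonincreasing order of weight. Each $T_i$ is nonempty and has expansion at most $\theta$. Put
$$U=\bigcup_iT_i,\qquad t_i=512\,w(T_i),\qquad I=\{i:t_i\ge t_1/k\},\qquad\Psi(S)=w(S)+\delta(S)/\theta .$$
Then $t_1\ge\dots\ge t_k$, and $\Psi$ is subadditive. Our goal is to cover $V$ by sets $R_i$, $i\in I$, with $\Psi(R_i)=O(\log\log2k)\,t_i$.

### 5.1 The budgets are feasible

**Lemma 10.** There is a partition $(P'_i)_{i\in I}$ of $V$, with empty parts allowed, such that $w(P_i')\le t_i$ and $\delta(P_i')\le\lambda t_i$. In particular, $w(V)\le kt_1\le k^2t_i$ for all $i\in I$.

*Proof.* Take the families $\mathcal T_j$ for the optimal partition. Call $j$ *simple* if $\mathcal T_j$ consists of a single light core.

Suppose $a$ indices are not simple. Their families contain at most $(k-1)-(k-a)=a-1$ light cores in total, and some number $b$ of heavy cores. Each of these families contains a heavy core or two light ones. So $a\le b+(a-1)/2$, which gives $a\le2b$. A light core weighs no more than any heavy core, so these families weigh at most $3w(T_1)$ in total. The corresponding parts $P_j$ weigh at most $384\,w(T_1)$.

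If $j$ is simple with $\mathcal T_j=\{T_i\}$ and $i\in I$, set $P_i'=P_j$. Put all other optimal parts into $P_1'$, and leave the remaining $P'_i$ empty. The simple indices with $i\notin I$ add at most $k\cdot128\,w(T_1)/k$ to the weight of $P'_1$. So $w(P'_i)\le t_i$ for all $i\in I$. Each $P_i'$ is a union of optimal parts, so $\delta(P_i')\le\lambda w(P'_i)$. ∎

### 5.2 A fractional cover

A *tuple* is a family $(S_i)_{i\in I}$ of possibly overlapping sets with $\Psi(S_i)\le81t_i$.

**Lemma 11.** One can efficiently find a list of tuples such that a uniformly random tuple from the list covers each vertex with probability at least $1/20$.

*Proof.* We first show that, for any probability distribution $y$ on $V$, we can find a tuple whose union $Y$ has $y(Y)\ge1/10$.

Choose the sets $S_i$ in order. Fix $i$, write $t=t_i$, and let $y'$ be $y$ set to zero on the sets already chosen. For each $H=2^j/(2k)\le1$ with $j\ge0$, build a candidate $S$ as follows. Start with $S=\emptyset$. While $y'(S)<H/2$, put $z=(t/H)\,y'\,\mathbf 1_{V\setminus S}$ and call the oracle with
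$$\mu=w+z,\qquad\tau=3t,\qquad m=k^2,\qquad\varepsilon=\tfrac1{18},\qquad\pi=\lambda(8z-w).$$
Note that $\mu(V)\le k^2t+2kt\le m\tau$. If the oracle certifies, stop building this candidate.

Otherwise $\pi(A)>0$, so $w(A)<8z(A)$ and $\mu(A)<9z(A)$. The pieces therefore satisfy $\sum_jz(Q_j)\ge z(A)/2$. By (4), $\sum_j\delta(Q_j)\le\theta z(A)$, and so $\sum_j\Psi(Q_j)\le9z(A)$. Hence some piece $Q$ has
$$0<z(Q)\le4t,\qquad \Psi(Q)\le18\,z(Q).$$
Add it to $S$. There are at most $n$ such steps. The values $z(Q)$ of the added pieces sum to $(t/H)y'(S)\le t/2+4t$. So every candidate has $\Psi(S)\le81t$. Let $S_i$ be the candidate with the largest $y'(S)$.

Suppose $y'(P'_i)\ge1/(2k)$. Then some $H$ satisfies $H\le y'(P_i')\le2H$. In every call for this $H$ we have $t/2<z(P_i')\le2t$. Thus $\mu(P_i')\le\tau$ and $\pi(P_i')>3\lambda t>2\delta(P_i')$, so the oracle cannot certify. This candidate therefore reaches $y'(S)\ge H/2\ge y'(P_i')/4$. In all cases,
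$$y'(S_i)\ge\tfrac14\Big(y(P_i'\setminus Y)-\tfrac1{2k}\Big).$$
Summing over $i$ gives $y(Y)\ge\frac14\big(1-y(Y)-\frac12\big)$, that is, $y(Y)\ge1/10$.

Now use multiplicative weights. Give each vertex mass 1 and run $N=\lceil50\log n\rceil$ rounds. In each round, find a tuple for the normalized masses and halve the mass of every vertex it covers. The total mass shrinks by a factor of $19/20$ or better in each round. So each vertex is covered in at least $N\log(20/19)-\log n\ge N/20$ rounds. ∎

### 5.3 An integral cover

**Lemma 12.** One can efficiently find sets $(R_i)_{i\in I}$ covering $V$ with $\Psi(R_i)=O(\log\log2k)\,t_i$.

*Proof.* Let $h=\lfloor\log k\rfloor+1$, $\sigma_i=t_1+\dots+t_i$ and $W_g=2^gt_1$. Split $I$ into the groups
$$I_g=\{i\in I:W_g/2\le\sigma_i<W_g\},\qquad g=1,\dots,h.$$
For a random tuple from Lemma 11, put $Z_g=\bigcup_{i\in I_g}S_i$ and $Y_g=Z_1\cup\dots\cup Z_g$. Every tuple satisfies
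$$\sum_{i\in I_1\cup\dots\cup I_g}\Psi(S_i)\le81W_g.\tag{8}$$

*Step 1: a region for each group.* Define
$$f_g(v)=\min\{\Pr[v\in Y_g],\ h\Pr[v\in Z_g]\}.$$
For a vertex $v$, take the largest $g$ with $\Pr[v\in Z_g]\ge1/(40h)$. Such a $g$ exists by Lemma 11. The later groups cover $v$ with probability at most $1/40$, so $f_g(v)\ge1/40$. By (8),
$$\sum_{uv}c_{uv}|f_g(u)-f_g(v)|\le\mathbb E\,\delta(Y_g)+h\,\mathbb E\,\delta(Z_g)=O(h\theta W_g).$$
So we can choose $\xi_g\in[1/80,1/40]$ such that $V_g=\{v:f_g(v)\ge\xi_g\}$ has $\delta(V_g)=O(h\theta W_g)$. Also $w(V_g)\le80\,\mathbb E\,w(Y_g)=O(W_g)$. The regions $V_g$ cover $V$.

*Step 2: partition each region.* Draw independent tuples until their sets $Z_g$ cover $V_g$. Assign each vertex of $V_g$ to the first set $S_i$ with $i\in I_g$ that contains it, ordering the sets by draw and then by $i$. This gives a partition $\mathcal Q_g$ of $V_g$. Each piece has a parent set $S_i$ containing it, and we give it the label $i$.

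For $u,v\in V_g$, consider the first draw whose $Z_g$ contains $u$ or $v$. The two vertices are separated only if some $S_i$ with $i\in I_g$ in that draw separates them. Since $\Pr[u\in Z_g]\ge1/(80h)$, this has probability at most $80h\sum_{i\in I_g}\Pr[S_i\text{ separates }u,v]$. With (8) and Step 1, this gives
$$\mathbb E\sum_{Q\in\mathcal Q_g}\Psi(Q)=O(hW_g).$$

*Step 3: reduce the load.* Draw $r$ fresh independent tuples, shared by all groups. Let $Y_g^*$ be the union of their sets $Y_g$. A vertex of $V_g$ avoids each of these $r$ sets with probability at most $\eta=79/80$.

Consider an edge from $u\in Q\setminus Y_g^*$ to a vertex $v\notin Q\setminus Y_g^*$. One possibility is that $v\notin Q$ and $u$ avoids all $r$ sets. The other is that one of the $r$ sets separates $u$ from $v$, and $u$ avoids the other $r-1$. By independence and (8),
$$\mathbb E\sum_{Q\in\mathcal Q_g}\Psi(Q\setminus Y_g^*)\le\eta^r\,O(hW_g)+r\eta^{r-1}O(W_g).$$
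For a suitable $r=O(\log h)$, this is at most $W_g/(2h)$. By Markov's inequality and a union bound, with probability at least $1/2$,
$$\sum_{Q\in\mathcal Q_g}\Psi(Q\setminus Y_g^*)\le W_g\qquad\text{for all }g.\tag{9}$$
Repeat Steps 2 and 3 until (9) holds.

*Step 4: pack.* For each nonempty set $Q\setminus Y_g^*$, create an *item* with the label of $Q$. The item is either this set or the parent of $Q$, whichever has smaller $\Psi$. An item with label $i$ has $\Psi\le81t_i$. If $i\in I_g$, then by (9) the items with labels at most $i$ have total $\Psi$ at most $2W_g\le4\sigma_i$.

Process the items in nondecreasing order of label. The load of a bin is the sum of $\Psi$ over its items. Place an item with label $i$ in a bin $j\le i$ whose current load is at most $4t_j$. Such a bin exists, because the total load so far is at most $4\sigma_i$. Since $t_i\le t_j$, the final load of bin $j$ is at most $85t_j$.

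Let $R_j$ be the union of the items in bin $j$ and the $r$ sets with index $j$ drawn in Step 3. Every vertex of $V_g$ lies in $Y_g^*$ or in an item, so the sets $R_j$ cover $V$. Finally, $\Psi(R_j)\le(85+81r)t_j$ and $r=O(\log\log2k)$. ∎

### 5.4 Proof of Theorem 1(c)

Take the cover from Lemma 12, and put $R_i=\emptyset$ for $i\notin I$. If $R_i$ and $R_j$ intersect, then by (1) we can replace $R_i$ by $R_i\setminus R_j$, or $R_j$ by $R_j\setminus R_i$, without increasing the boundary of the replaced set. This keeps a cover and increases no value of $\Psi$. After at most $k^2$ such steps, the sets $R_i$ are disjoint.

Output the sets $T_i\cup(R_i\setminus U)$ for $i=1,\dots,k$. They are nonempty and partition $V$. By (5),
$$\delta\big(T_i\cup(R_i\setminus U)\big)\le\theta\,w(T_i)+\theta\,\Psi(R_i)=O(\theta\log\log2k)\,w(T_i).$$
The $i$-th part has weight at least $w(T_i)$, and $\theta=O(\alpha(k))\,\mathrm{OPT}_k$. So every part has expansion $O(\alpha(k)\log\log2k)\,\mathrm{OPT}_k$. ∎
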